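\documentclass{amsart}
\usepackage{latexsym, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf Closed Chains and Finite Type Link Homotopy Invariants}\\
\vspace{.4in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ We give a short proof of the theorem of Mellor and Thurston, in the
sharp form due to Lin: the finite type link homotopy invariants of $k$-component links are all polynomials in
the linking numbers if and only if $k \leq 5$.  Both directions rest on one calculation with the linking matrix
of a closed chain.  For six components we obtain an explicit determinant, whose invariance is checked on
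Reidemeister moves.  The proof does not use the Kontsevich integral, the Habegger--Lin classification, or a
computer.

\noindent {\it Keywords:}  Finite type invariants; link homotopy; triple linking numbers.}
\end{center}
\tableofcontents

\section{Introduction} \label{S:intro}

Mellor and Thurston \cite{mt} proved that every finite type link homotopy invariant of links with at most 5
components is a polynomial in the linking numbers, and that with 9 or more components there is a further
invariant, of type 212.  They obtain the first statement from a case analysis with a nested induction, and the
second from a dimension count, which the Kontsevich integral turns into an invariant.  Lin \cite{lin} lowered
9 to 6 using the Habegger--Lin classification \cite{hl}, and worked out an example by computer.  Here we prove
both halves, with the sharp threshold, by a shorter and more elementary route (Corollaries~\ref{C:five}
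and~\ref{C:six}).

We treat the linking numbers as variables.  The relevant relations then have polynomial coefficients, so one
linking matrix is enough to bound their generic rank from below.  We use the matrix of a closed chain, in which
each component links its two neighbors.  Its relations kill every triple of components that contains two
neighbors.  In a chain of five, every triple does.  In a chain of six, two triples do not.

Several ingredients come from earlier work.  The first step in the proof of Theorem~\ref{T:five} is
Bar-Natan's \cite{bn2}, and the third is the link relation of \cite{bgrt, me, mt}.  The plan of
Section~\ref{S:existence} is Lin's.  The vectors $\rho_{ij}$, the identities (\ref{E:identities}) among them,
and the use of a determinant at generic linking numbers are all in \cite{lin}.  The same vectors define the total
Milnor quotient of \cite{dnop}, and a $5 \times 5$ linking matrix for which this quotient vanishes was found by
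a computer search in \cite{aad}.  Formula (\ref{E:mu}) is a variant of the Gauss diagram formula of Polyak and
Viro for the triple linking number \cite{pv, os}.  Our contributions are the reduction of the non-existence
theorem to evaluation at a single matrix, the use of the closed chain in both halves, and the direct
verification of the determinant.  The only results we use without proof are Reidemeister's theorem and the
textbook Theorem~\ref{T:weight}.

\subsection{Link homotopy and finite type} \label{SS:type}

Our links are unframed, with oriented components numbered $1,\dots,k$, and our invariants take values in $\C$.
Two links are {\it link homotopic} \cite{mi} when their projections are related by Reidemeister moves and by
switching crossings of a component with itself.  To evaluate an invariant on a link with double points, replace
each double point by the positive crossing minus the negative crossing.  The invariant has {\it type} $n$ if the
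result is zero whenever there are more than $n$ double points.

\subsection{Unitrivalent diagrams} \label{SS:diagrams}

A {\it diagram} of degree $n$ is a unitrivalent graph with $2n$ vertices whose univalent vertices, or {\it legs},
lie at distinct points of $k$ oriented circles.  Every component of the graph has a leg, and the edges at each
trivalent vertex are cyclically ordered.  The {\it color} of a leg is the number of its circle.  A component
consisting of one edge is a {\it strut}, and a union of struts is a {\it chord diagram}.  A link with $n$ double
points determines a chord diagram, by joining the two preimages of each double point.

\begin{thm} \label{T:weight} {\rm (\cite[Theorems 1 and 6]{bn1}; for links see \cite[Section 5.10]{cdm})}
Let $v$ have type $n$.  Its value on a link with $n$ double points depends only on the chord diagram.  This
function of chord diagrams extends to a function $w$ on all diagrams of degree $n$, the {\bf weight system} of
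$v$, which satisfies the following relations.
\begin{itemize}
\item {\rm STU:} Let $x,y$ be consecutive legs on a circle, with $x$ first.  The value of $w$, minus its value
after $x$ and $y$ are interchanged, is its value after they are {\bf merged}.  This means that their edges are
joined at a new trivalent vertex which carries one new leg $z$ in their place, with cyclic order $(x,y,z)$.
\item {\rm AS:} Reversing the cyclic order at a vertex changes the sign of $w$.
\item {\rm IHX:} Writing trivalent vertices as brackets, the values of $w$ on three diagrams that differ locally
as $[[x,y],z]$, $[[y,z],x]$, $[[z,x],y]$ add up to zero.
\end{itemize}
\end{thm}

\subsection{Trees and the closed chain} \label{SS:chain}

Let $\T_r$ be the vector space spanned by unitrivalent trees with $r$ legs colored from $\{1,\dots,k\}$ (but not
placed on circles), modulo AS, IHX, and the trees in which a color is repeated.  In particular
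$\T_3 = \Lambda^3\C^k$, where the tree with legs $a,b,c$ in this cyclic order is
$e_{abc} = e_a \wedge e_b \wedge e_c$.

In a {\it rooted tree} $R$, one leg, the root, is left uncolored.  We write $R(a,b)$ for the tree obtained by
attaching at the root a {\it fork} with legs colored $a$ and $b$, in the cyclic order $(R,a,b)$.  Thus
$R(b,a) = -R(a,b)$.

\begin{defn} \label{D:rho}
A {\bf linking matrix} is a complex symmetric $k \times k$ matrix $\ell$ with zero diagonal.  For a rooted tree
$R$ with $r-2 \geq 1$ colored legs and a color $j$, put
$$\rho_{R,j}(\ell) = \sum_c \ell_{jc}\, R(j,c) \ \in\ \T_r.$$
The {\bf closed chain} is the matrix $\ell^\circ$ with $\ell^\circ_{ab} = 1$ if $a-b \equiv \pm 1 \pmod k$, and
$\ell^\circ_{ab} = 0$ otherwise.
\end{defn}

From now on $k$ is 5 or 6 unless we say otherwise, and colors are read modulo $k$.

\begin{lem} \label{L:chain}
Every tree $R(a,a+1)$ lies in the span of the vectors $\rho_{R,j}(\ell^\circ)$.
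\end{lem}
{\sc Proof:}  We have $\rho_{R,j}(\ell^\circ) = R(j,j+1) - R(j-1,j)$, so the trees $R(j,j+1)$ are all congruent
modulo this span.  One of them is zero: take $j$ to be a color that occurs in $R$.  $\Box$

\section{Non-existence for at most five components} \label{S:nonexistence}

\subsection{Trees with five colors} \label{SS:five}

\begin{lem} \label{L:span}
Let $k=5$.  For each $r = 3,4,5$ there is a linking matrix $\ell$ such that the vectors $\rho_{R,j}(\ell)$ span
$\T_r$.
\end{lem}
{\sc Proof:}  For $r=3$ take $\ell^\circ$.  Any three residues modulo 5 include two consecutive ones, so
Lemma~\ref{L:chain} applies to every tree.

For $r=4$ take $\ell^\circ$ again.  Any four colors can be written as $a,a+1,a+2,a+3$.  Up to sign there are
three trees with these colors, one for each way of pairing them into two forks.  Lemma~\ref{L:chain} applies to
the tree with the fork $(a,a+1)$ and to the tree with the fork $(a+1,a+2)$.  The third is a combination of these
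by IHX.

For $r=5$ take all off-diagonal entries equal to 1.  A tree with five distinct colors has the form $R(a,b)$,
where $R$ contains the other three colors.  So $R(a,c) = 0$ for $c \neq b$, and $R(a,b) = \rho_{R,a}(\ell)$.
$\Box$

\subsection{From trees to invariants} \label{SS:invariants}

\begin{thm} \label{T:five}
A finite type link homotopy invariant of 5-component links is a polynomial in the linking numbers.
\end{thm}
{\sc Proof:}  Let $v$ have type $n$ and weight system $w$.  We induct on $n$.  Invariants of type 0 are constant,
and if $w$ vanishes on chord diagrams then $v$ has type $n-1$.  So assume that $n \geq 1$ and that $w$ is nonzero
on some chord diagram.  Call a diagram of degree $n$ a {\it forest} if all its components are trees.  A forest
has at most $n$ trees, with equality exactly for chord diagrams.  Let $m$ be the least number of trees in a
forest on which $w$ is nonzero.

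\smallskip
{\it Step 1: $w$ vanishes on a forest if one of its trees has two legs $x,y$ of the same color.}
Induct on the number of trivalent vertices.  If there are none, this holds because $v$ is unchanged by switching
a self-crossing.  Otherwise use STU to remove a trivalent vertex next to a leg, taking that leg to be $x$ unless
$x$ and $y$ are the ends of a strut.  If they are, the strut survives.  If not, their tree splits into two trees,
each with a new leg of the color of $x$, and one of these contains $y$.  In either case induction applies to
both resulting forests.

\smallskip
{\it Step 2: on forests with $m$ trees, $w$ does not depend on the order of the legs.}
Interchanging consecutive legs of different trees changes $w$ by its value on a forest with $m-1$ trees, which
is zero.  If the two legs belong to the same tree, both values are zero by Step 1.  So $w$ defines a symmetric
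multilinear function $w(T_1,\dots,T_m)$ on $\bigoplus_r \T_r$, which we take to be zero unless the total degree
is $n$.

\smallskip
{\it Step 3: the link relation.}
Let $R$ be a rooted tree with no leg colored $j$, and let $T_1,\dots,T_m$ be trees without repeated colors.
Place all of them on the circles, with the root of $R$ on circle $j$, and slide the root once around that
circle.  We return to the diagram we started with, so the changes given by STU add up to zero:
\begin{equation} \label{E:link}
\sum_{i=1}^m w(T_1,\dots,R*T_i,\dots,T_m) = 0.
\end{equation}
Here $R*T$ is obtained by merging the root with the leg of $T$ colored $j$, and is zero if there is no such
leg.  Let $s_{ab}$ be the strut with colors $a,b$, and put $s(\ell) = \sum_{a<b} \ell_{ab}\,s_{ab}$.  Extending
$*$ linearly, we have $R*s(\ell) = -\rho_{R,j}(\ell)$.

\smallskip
{\it Step 4: $m=n$.}
Suppose $m<n$.  Among the nonzero values $w(T_1,\dots,T_m)$ on trees, choose one involving a tree $T$ with as
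many legs as possible, say $r$.  Then $r \geq 3$ because $m<n$, and $r \leq 5$ by Step 1.  The other trees
consist of $q \geq 0$ struts and a list $G$ of trees with at least three legs.  Define a linear functional on
$\T_r$ by
$$\varphi_\ell(U) = w(U,\ G,\ \underbrace{s(\ell),\dots,s(\ell)}_{q}).$$
Then $\varphi_\ell(T)$ is a nonzero polynomial in the entries of $\ell$, since one of its coefficients is a
positive multiple of the chosen value.

Let $R$ have $r-2$ colored legs, none colored $j$, and apply (\ref{E:link}) to $G$ together with $q+1$ copies of
$s(\ell)$.  Merging $R$ with a tree of $G$ gives a tree with more than $r$ legs, so these terms vanish by the
choice of $r$.  What remains is
$$(q+1)\,\varphi_\ell(\rho_{R,j}(\ell)) = 0.$$
This also holds when $R$ has a leg colored $j$, since then $\rho_{R,j}(\ell) = 0$.  By Lemma~\ref{L:span}, some
minor of size $\dim \T_r$ in the coordinates of the $\rho_{R,j}(\ell)$ is a nonzero polynomial in $\ell$.
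Wherever this minor is nonzero, these vectors span $\T_r$, and so $\varphi_\ell(T) = 0$.  Thus a product of two
nonzero polynomials vanishes identically, which is a contradiction.

\smallskip
By Steps 1, 2 and 4, the value of $w$ on a chord diagram is zero if a strut joins a circle to itself, and
otherwise depends only on the numbers $n_{ab}$ of struts joining the circles $a<b$.  The monomial
$\prod \lk_{ab}^{\,n_{ab}}$ has type $n$.  Its weight system is $\prod n_{ab}!$ on the chord diagrams with these
multiplicities and zero on all other chord diagrams.  Subtracting a combination of such monomials from $v$
therefore leaves a link homotopy invariant of type $n-1$, and the induction is complete.  $\Box$

\begin{cor} \label{C:five}
For $k \leq 5$, every finite type link homotopy invariant of $k$-component links is a polynomial in the linking
numbers.
\end{cor}
{\sc Proof:}  Regard it as an invariant of 5-component links which ignores the last $5-k$ components, apply
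Theorem~\ref{T:five}, and take those components to be split unknots.  $\Box$

\section{Existence for at least six components} \label{S:existence}

Now let $k=6$.  We work in the 20-dimensional space $\T_3 = \Lambda^3\C^6$.  When $R$ is a single edge with a leg
colored $i$, the vector $\rho_{R,j}(\ell)$ is
$$\rho_{ij} = e_i \wedge e_j \wedge \lambda_j, \qquad \text{where } \lambda_j = \sum_c \ell_{jc}\, e_c.$$

\subsection{A triple linking vector} \label{SS:mu}

Take a link projection with linking matrix $\ell$ and a base point on each component.  Follow component $j$ from
its base point and list its crossings with the {\it other} components.  If the $p$-th of these has sign
$\varepsilon$ and is with component $c$, put $x^j_p = \varepsilon e_c$.  By the usual formula for linking
numbers, the $x^j_p$ at which $j$ passes over add up to $\lambda_j$, and so do those at which $j$ passes under.
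Define
\begin{equation} \label{E:mu}
\mu = \sum_j \ \sideset{}{'}\sum_{p<p'} e_j \wedge x^j_p \wedge x^j_{p'},
\end{equation}
where the prime on the sum means that we omit the pairs in which $j$ passes over at both crossings.

\begin{lem} \label{L:mu}
Modulo the span of the $\rho_{ij}$, the vector $\mu$ depends only on the link homotopy class.
\end{lem}
{\sc Proof:}  Move the base point of $j$ so that the first entry $x^j_1 = \pm e_i$ of its list becomes the last.
This changes $\mu$ by $-2\, e_j \wedge x^j_1 \wedge \lambda_j$ if $j$ passes over there, and by twice as much if
it passes under.  Both are multiples of $\rho_{ij}$.  So we may keep the base points away from the site of each
move.

Switching a self-crossing, or making a first Reidemeister move, does not alter the lists.  A second move can
only insert or delete consecutive entries $x,-x$ which are both over or both under, and their contributions
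cancel.

A third move reverses the order of two consecutive crossings on each of three strands.  It therefore negates the
terms of (\ref{E:mu}) that pair these crossings, and changes no others.  Such terms are absent or zero unless the
top, middle and bottom strands lie on three different components $a,b,c$.  The term of the top strand is omitted,
so it is enough to show that the other two cancel.  In the triangle of the braid $\sigma_1\sigma_2\sigma_1$ all
crossings are positive and both lower strands meet the top strand first, so the two terms are
$$e_b \wedge e_a \wedge e_c + e_c \wedge e_a \wedge e_b = 0.$$
Every other triangle is obtained from this one by reflecting the plane and reversing strands.  A reflection
changes all three crossing signs, and hence neither term.  Reversing any one strand negates both terms.  $\Box$

\subsection{The determinant} \label{SS:det}

Let $B(\ell)$ be the list of the 18 vectors $\rho_{i,i+1},\ \rho_{i,i+2},\ \rho_{i,i+3}$ $(i = 1,\dots,6)$, and
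put
$$\Delta(\ell) = \prod_{j=1}^6 \ell_{j,j+1} - \prod_{j=1}^6 \ell_{j,j+2}.$$

\begin{lem} \label{L:eighteen}
If $\Delta(\ell) \neq 0$, then every $\rho_{ij}$ lies in the span of $B(\ell)$.
\end{lem}
{\sc Proof:}  Since $\ell$ is symmetric and $\lambda_j \wedge \lambda_j = 0$, we have
\begin{equation} \label{E:identities}
\sum_j \rho_{ij} = 0, \qquad\qquad \sum_i \ell_{ij}\,\rho_{ij} = 0.
\end{equation}
Work modulo the span of $B(\ell)$.  As $\rho_{ii} = 0$, only $y_i = \rho_{i,i-1}$ and $\rho_{i,i-2}$ remain.  The
first identity gives $\rho_{i,i-2} = -y_i$, and the second then gives
$\ell_{j,j+1}\,y_{j+1} = \ell_{j,j+2}\,y_{j+2}$.  Applying this six times, once around the cycle, we get
$\Delta(\ell)\,y_i = 0$.  $\Box$

\begin{thm} \label{T:six}
The $20 \times 20$ determinant
$$F = \det\big(B(\ell),\ e_{246},\ \mu\big)$$
is a link homotopy invariant of 6-component links.  It has type 20, and it is not a function of the linking
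numbers.
\end{thm}
{\sc Proof:}  By Lemma~\ref{L:eighteen}, the polynomial $\det(B(\ell),e_{246},\rho_{ij})$ vanishes wherever
$\Delta(\ell) \neq 0$, and so it vanishes identically.  Hence $F$ is a link homotopy invariant, by
Lemma~\ref{L:mu}.

Fix a based projection of a link with double points, and consider its resolutions.  A linking number is a sum of
terms each depending on one crossing, and $\mu$ is a sum of terms each depending on two.  So $F$ is a sum of
terms each depending on at most $18+2$ crossings.  If there are more than 20 double points, each term is
independent of one of them, and its alternating sum over the resolutions is zero.  Thus $F$ has type 20.

Now take $\ell = \ell^\circ$, for which $\Delta = 1$.  The only triples modulo 6 without two consecutive members
are $\{1,3,5\}$ and $\{2,4,6\}$.  By Lemmas~\ref{L:chain} and~\ref{L:eighteen}, the other 18 basis vectors
$e_{abc}$ lie in the span of $B(\ell^\circ)$.  Hence
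$$\delta = \det\big(B(\ell^\circ),\ e_{246},\ e_{135}\big) \neq 0.$$
It remains to change $\mu$ by a nonzero multiple of $e_{135}$ without changing $\ell$.

Label the strands of a 6-strand pure braid $1,3,5,2,4,6$ from left to right, and put the base points of its
closure at the start of the braid.  Let $\beta$ be a pure braid with linking matrix $\ell^\circ$, and let
$\gamma = \sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}$ be the Borromean braid on the strands $1,3,5$.  On each
strand of $\gamma$ the over entries add up to zero, and so do the under entries.  So $\gamma\beta$ and $\beta$
have the same linking matrix, and $\mu(\gamma\beta) = \mu(\gamma) + \mu(\beta)$.  In $\gamma$, only strand 3 meets
two different strands.  It runs through four full twists, with entries $e_1, e_5, -e_1, -e_5$, each taken once
over and once under.  Any two twists therefore contribute three pairs to (\ref{E:mu}), and
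$$\mu(\gamma) = 3\, e_3 \wedge (2\, e_1 \wedge e_5) = -6\, e_{135}.$$
The values of $F$ on the closures of $\gamma\beta$ and $\beta$ differ by $-6\delta \neq 0$.  $\Box$

\smallskip
Applied to the first six components, $F$ already gives an invariant of type 212 on 9-component links which is
not a polynomial in the linking numbers.  The count in \cite{mt} gives slightly more, namely an invariant that is
new in degree exactly 212.  We recover this as the case $k=9$, $n=212$ of the following.

\begin{cor} \label{C:six}
For all $k \geq 6$ and $n \geq 20$, there is a link homotopy invariant of $k$-component links which has type
$n$, and which is not the sum of a polynomial in the linking numbers and an invariant of type $n-1$.
\end{cor}
{\sc Proof:}  Apply $F_n = \lk_{12}^{\,n-20}F$ to the first six components.  It has type $n$, by the argument
used for $F$.  Taking the other components to be split unknots, we may assume $k=6$.  For an invariant $v$ and an
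integer $t$, let $g_v(t)$ be the value of $v$ on the closure of $(\gamma-1)\beta^t$.  The linking matrix of
$\beta^t$ is $t\ell^\circ$, so $g_{F_n}(t) = -6\delta\, t^{n-2}$, while $g_v = 0$ if $v$ is a polynomial in the
linking numbers.

For any pure braid $\alpha$, the difference $\alpha-1$ is a combination of braids with one double point.  Since
$$\gamma - 1 = \big((\sigma_1^2-1)(\sigma_2^2-1) - (\sigma_2^2-1)(\sigma_1^2-1)\big)\,\sigma_1^{-2}\sigma_2^{-2},$$
the element $(\gamma-1)(\beta-1)^{n-2}\beta^t$ is a combination of braids with $n$ double points.  So if $v$ has
type $n-1$, the $(n-2)$-nd finite difference of $g_v$ is zero.  That of $g_{F_n}$ is not.  $\Box$

\section{Questions} \label{S:questions}

\begin{quest}
For a given $k \geq 6$, what is the least type of a link homotopy invariant that is not a polynomial in the
linking numbers?
\end{quest}

Theorem~\ref{T:six} gives the upper bound 20.  We chose the determinant to make the proof short, and do not claim
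that this bound is best possible.

\begin{quest}
Does the method of Section~\ref{S:nonexistence} extend to finite type concordance invariants of links with 4 or
5 components?
\end{quest}

Concordant links are link homotopic \cite{gi, go}, so $F$ is a concordance invariant.  For concordance with at
most 3 components, see the non-existence results recalled in \cite{mt}.  In this setting a tree may repeat a
color, so one would need a version of Lemma~\ref{L:span} for trees with arbitrarily many legs.

\end{document}
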